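\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{rem}[df]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\widetilde{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ent}{\operatorname{ent}}

\title{Obstructions to a single first integral of a geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of extending the non-integrability theorems of Kozlov and Kolokol'tsov to higher dimensions, when only one additional first integral is given. On a closed Riemannian manifold with acylindrically hyperbolic fundamental group, we prove that every smooth first integral of the geodesic flow is constant on the rays of the universal cover. We deduce, with no assumption on the curvature, that a non-trivial Killing tensor of rank $k$ forces the mean speed of escape of geodesics to be at most $1-\kappa_n/k^2$. In particular, there is no such tensor in a $C^0$ neighborhood of size $\kappa_n/k^2$ of a metric without conjugate points. If the simplicial volume is positive, we also exclude a class of convex Killing tensors for all metrics. This is a partial solution: we do not exclude all Killing tensors for all metrics.
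\end{abstract}

\section*{Introduction}

The topology of a surface can prevent its geodesic flow from having first integrals. On a closed surface of genus at least $2$, every analytic first integral of an analytic metric is a function of the energy (Kozlov, \cite{Koz}). The same is true of the integrals of a smooth metric which are polynomial in the velocity (Kolokol'tsov, \cite{Kol}). Finding analogs in higher dimensions is an old problem, see \cite[Section 3]{BJ}.

Most of the work on it concerns complete integrability, where $n$ integrals in involution are given on an $n$-dimensional manifold. In the analytic case, Taimanov (\cite{Ta}) proved that the fundamental group is then virtually abelian, and it was recently shown that the topological entropy vanishes (\cite{CJ}, \cite{LLZ}). Much less is known about a single integral, and the following question is, to our knowledge, open in every dimension $n\geqslant 3$:
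\begin{center}
\emph{can a metric on a closed hyperbolic manifold have a non-trivial polynomial first integral?}
\end{center}
The answer is negative for linear integrals (\cite{Yano}, \cite{Gr}) and for the quadratic integrals which come from geodesic equivalence (\cite{Mat}). For general integrals, the results we know of restrict the metric. They assume non-positive curvature (\cite{DS}, \cite{HMS}), or absence of conjugate points together with the visibility axiom (\cite{Eb}), or genericity (\cite{KM}). We will give obstructions which hold for integrals of any degree and involve no derivative of the metric.

Here is our setting. Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\geqslant 2$. We denote by $SM$ its unit tangent bundle, by $\MM$ its universal cover and by $d$ the distance on $\MM$. Throughout the paper we assume that
\begin{center}
\emph{the group $\Gamma=\pi_1(M)$ is acylindrically hyperbolic}
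\end{center}
(see \cite{Os}). This holds for non-elementary Gromov hyperbolic groups, hence whenever $M$ carries some metric of negative curvature. It also holds for non-trivial free products other than the infinite dihedral group.

If $v\in SM$, let $\gamma_v$ be a lift to $\MM$ of the geodesic with initial velocity $v$. Its \emph{speed of escape} is
$$\rho(v)=\limsup_{t\to+\infty}\frac{d(\gamma_v(0),\gamma_v(t))}{t}\in[0,1].$$
We say that $v$ is a \emph{ray} if $\gamma_v$ is minimizing on $[0,+\infty)$, and we denote by $\RR\subset SM$ the set of rays. There is at least one ray above each point of $M$. A \emph{first integral} is a smooth function which is invariant by the geodesic flow.

\begin{Th}\label{rays}
Let $f:SM\to\R$ be a first integral. There are constants $c\in\R$ and $\Lambda>0$ such that
$$\forall v\in SM,\quad \rho(v)\leqslant 1-\frac{(f(v)-c)^2}{8\Lambda^2}.$$
In particular, $f$ is equal to $c$ on all of $\RR$.
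\end{Th}

Hence, if $g$ has no conjugate points, all its first integrals are constant. In order to treat metrics with conjugate points, we restrict to polynomial integrals.

\begin{df}\rm
A \emph{Killing tensor of rank $k\geqslant1$} is a first integral $K:TM\to\R$ whose restriction to each fiber is a homogeneous polynomial of degree $k$. It is \emph{trivial} if it is constant on $SM$.
\end{df}

\begin{Th}\label{gap}
There is a constant $\kappa_n\in(0,1)$, depending only on the dimension, with the following property. If $g$ has a non-trivial Killing tensor of rank $k$, then:
\begin{enumerate}
\item the Liouville probability measure $m$ on $SM$ satisfies
$$\int_{SM}\rho\,\dd m\leqslant 1-\frac{\kappa_n}{k^2};$$
\item if $g_0$ is a metric without conjugate points on $M$, if $\e\geqslant0$ and if $g_0\leqslant g\leqslant(1+\e)^2g_0$, then $\e\geqslant\kappa_n/k^2$.
\end{enumerate}
\end{Th}

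For example, on a closed hyperbolic manifold, a metric which is $(1+\e)$-bi-Lipschitz to the hyperbolic one in the above sense has no non-trivial Killing tensor of rank less than $\sqrt{\kappa_n/\e}$. This holds whatever its curvature is, and the bound does not depend on the manifold.

The last result has no hypothesis on the metric. We denote by $\|M\|$ the simplicial volume. It is positive if $M$ is aspherical and $\Gamma$ is Gromov hyperbolic (\cite{Gr}, \cite{Min}).

\begin{Th}\label{convex}
Assume that $\|M\|>0$. Let $K$ be a non-trivial Killing tensor of rank $k$ and let $c$ be its value on $\RR$. Then $K-c|v|^k$ is neither convex on all fibers nor concave on all fibers. In particular, if $k=2$, then $c$ lies strictly between the minimum and the maximum of $K$ on $SM$.
\end{Th}

For $k=1$ this recovers the absence of Killing vector fields (\cite{Yano}, \cite{Gr}).

Let us state plainly that these theorems do not settle the question above. They leave open the case of a non-convex tensor for a metric which is far, in terms of $k$, from all metrics without conjugate points.

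The proofs rest on an inequality between the action functionals of commuting Hamiltonians, which we establish in the first section. In the second section we prove Theorem \ref{rays}, by applying this inequality to two geodesics put end to end. Theorems \ref{gap} and \ref{convex} are proved in the last two sections.

\section{An inequality for commuting Hamiltonians}

We identify $TM$ with $T^*M$ by means of $g$, and we set $H(x,p)=|p|^2/2$. Let $f$ be a first integral on $SM$. We choose a smooth function $\chi$, supported in $[1/2,2]$ and with $\chi(1)=1$, and we define
$$F(x,p)=\chi(|p|)\,f(x,p/|p|).$$
This function is smooth on $T^*M$, and it Poisson commutes with $H$. Let $\Lambda>0$ be a bound for $F$ and for its first two derivatives along the fibers.

If $|\e|\leqslant 1/(2\Lambda)$, the Hamiltonian $G_\e=H+\e F$ satisfies $\partial^2_pG_\e\geqslant\frac12\mathrm{Id}$ and coincides with $H$ outside a compact set. It is therefore a Tonelli Hamiltonian. Its Lagrangian $L_\e(x,v)=\max_p\,\langle p,v\rangle-G_\e(x,p)$ satisfies
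\begin{equation}\label{crude}
\left|L_\e(x,v)-\tfrac12|v|^2\right|\leqslant|\e|\Lambda\leqslant\tfrac12.
\end{equation}
We will need a better estimate on unit vectors.

\begin{lm}\label{lag}
If $|\e|\leqslant1/(2\Lambda)$ and $v\in S_xM$, then $L_\e(x,v)\leqslant\frac12-\e f(v)+\e^2\Lambda^2$.
\end{lm}

\begin{proof}
By uniform convexity, for any $q\in T_xM$,
$$G_\e(x,v+q)\geqslant\tfrac12+\e f(v)+\langle v+\e\,\partial_pF(x,v),q\rangle+\tfrac14|q|^2.$$
Therefore
$$\langle v+q,v\rangle-G_\e(x,v+q)\leqslant\tfrac12-\e f(v)+|\e|\Lambda|q|-\tfrac14|q|^2,$$
and the sum of the last two terms is at most $\e^2\Lambda^2$.
\end{proof}

We lift all these objects to $\MM$. For $t>0$ and $x,y\in\MM$, we set
$$A^t_\e(x,y)=\inf\int_0^tL_\e(\gamma(s),\dot\gamma(s))\,\dd s,$$
where $\gamma:[0,t]\to\MM$ ranges over the absolutely continuous curves from $x$ to $y$. By Tonelli's theory (see \cite{Fa}), the function $A_\e^t$ is continuous and the infimum is reached by the projection of an orbit of $G_\e$.

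The next proposition belongs to the same circle of ideas as the commutation of Lax-Oleinik semi-groups (\cite{BT}, \cite{Za}, \cite{CL}). The use of Stokes' formula in its proof is due to Zavidovique (\cite{Za}).

\begin{pr}\label{stokes}
If $|\e|\leqslant1/(2\Lambda)$ and $t>0$, then
$$\forall x,y,z\in\MM,\quad A^t_\e(x,y)+A^t_{-\e}(y,z)\geqslant\frac{d(x,z)^2}{4t}.$$
\end{pr}

\begin{proof}
By (\ref{crude}), the left hand side is a proper function of $y$, bounded below. We may thus assume that $y$ minimizes it. Choose minimizing curves from $x$ to $y$ and from $y$ to $z$. They are the projections of an orbit $\xi_+$ of $G_\e$ and of an orbit $\xi_-$ of $G_{-\e}$, both defined on $[0,t]$. The first variation formula, applied to the variations which move $y$, gives $\xi_+(t)=\xi_-(0)$.

The flows $\Phi_H$ and $\Phi_F$ are complete and they commute. Define $\psi:\R^2\to T^*\MM$ by
$$\psi(a,b)=\Phi_H^a\circ\Phi_F^b(\xi_+(0)).$$
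Then $\xi_+(s)=\psi(s,\e s)$ and $\xi_-(s)=\psi(t+s,\e(t-s))$. The functions $H$ and $F$ take constant values $H_0$ and $F_0$ on the image of $\psi$. If $\lambda$ denotes the Liouville form, we obtain
\begin{align*}
A^t_\e(x,y)+A^t_{-\e}(y,z)&=\int_{\xi_+}\lambda-t(H_0+\e F_0)+\int_{\xi_-}\lambda-t(H_0-\e F_0)\\
&=\int_{\xi_+}\lambda+\int_{\xi_-}\lambda-2tH_0.
\end{align*}
Since $\{H,F\}=0$, the form $\psi^*\lambda$ is closed. Apply Stokes' formula to the triangle with vertices $(0,0)$, $(t,\e t)$ and $(2t,0)$. It shows that the last expression equals $\int_\xi\lambda-2tH_0$, where $\xi(s)=\psi(s,0)$ for $s\in[0,2t]$.

Now $\xi$ is an orbit of $H$ with the same endpoints as the broken orbit. Its projection is a geodesic $\gamma$ from $x$ to $z$, and
$$\int_\xi\lambda-2tH_0=\int_0^{2t}\tfrac12|\dot\gamma|^2\,\dd s\geqslant\frac{d(x,z)^2}{4t}.\qedhere$$
\end{proof}

\section{First integrals and rays}

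The hypothesis on $\Gamma$ is used only in this section. Fix a point $o\in\MM$. Recall that a quasi-geodesic is \emph{Morse} if any quasi-geodesic with endpoints on it stays within a distance of it which depends only on the quasi-geodesic constants. We will use the following two facts.

\begin{enumerate}
\item There are elements $a_1,a_2,a_3\in\Gamma$ of infinite order, generating subgroups with trivial pairwise intersections, such that each orbit $j\mapsto a_i^jo$ is a Morse quasi-geodesic. Indeed, a non-elementary acylindrical action on a hyperbolic space has infinitely many independent loxodromic elements (\cite[Theorem 1.1]{Os}), and these are Morse (\cite{DGO}, \cite{Si}).
\item Morse quasi-geodesics are recurrent (\cite[Proposition 3.24]{DMS}, see also \cite{ADT}). For our three orbits, this gives $\theta\in(0,1/2)$ with the following property. For every $C$ there is $D$ such that, for all large $\ell$, any path from $o$ to $a_i^\ell o$ of length at most $C\ell$ passes within $D$ of a point $a_i^jo$ with $\theta\ell\leqslant j\leqslant(1-\theta)\ell$.
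\end{enumerate}

We first show that two segments can be put end to end with a small loss. This is a sublinear variant of the extension lemma for contracting elements (see \cite{Yang}).

\begin{lm}\label{ext}
Let $\eta\in(0,1)$. For all large enough $t$ and all $x,y,y',z\in\MM$ with $d(x,y)\leqslant t$ and $d(y',z)\leqslant t$, there is $\tau\in\Gamma$ such that
$$d(y,\tau y')\leqslant\eta t\quad\text{and}\quad d(x,\tau z)\geqslant d(x,y)+d(y',z)-\eta t.$$
\end{lm}

\begin{proof}
Since $M$ is compact, we may translate the pairs $(x,y)$ and $(y',z)$ so that $y$ and $y'$ are within a fixed distance of $o$. It is then enough to find $\tau$ such that
\begin{equation}\label{goal}
d(o,\tau o)\leqslant\frac{\eta t}4\quad\text{and}\quad d(x,\tau z)\geqslant d(x,o)+d(o,z)-\frac{\eta t}2-O(1),
\end{equation}
where $O(1)$ may depend on $\eta$ but not on $t$ or on the points.

Let $\ell$ be the integer part of $\eta t/(4\max_id(o,a_io))$, so that $d(o,a_i^jo)\leqslant\eta t/4$ for $|j|\leqslant\ell$. Choose minimizing segments $[o,x]$, $[o,z]$ and $[x,a_i^\ell z]$. For each $i$, the path
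$$[o,x]\cup[x,a_i^\ell z]\cup a_i^\ell[z,o]$$
joins $o$ to $a_i^\ell o$. For $t$ large its length is at most $5t$, hence at most $C\ell$ for a constant $C$ depending on $\eta$. Let $D$ be given by the second fact.

Say that a minimizing segment issued from $o$ \emph{follows} $a_i$ if it passes within $D$ of a point $a_i^jo$ with $|j|\geqslant\theta\ell$. We claim that, for $t$ large, a segment follows at most one of the $a_i$. Otherwise, it contains a point $q$ within $D$ of such a point $a_i^jo$, and further on a point $q'$ within $D$ of the orbit of $a_{i'}$, with $i'\neq i$. By the Morse property, $[o,q']$ stays within a bounded distance of the orbit of $a_{i'}$. So $a_i^jo$ is within a bounded distance of this orbit, and $a_i^j=a_{i'}^{j'}b$ with $b$ in a finite subset of $\Gamma$ independent of $t$. Since $\langle a_i\rangle\cap\langle a_{i'}\rangle$ is trivial, each $b$ allows at most one value of $j$. This contradicts $|j|\geqslant\theta\ell$ when $t$ is large.

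We can thus choose $i$ such that neither $[o,x]$ nor $[o,z]$ follows $a_i$. Set $\tau=a_i^\ell$. The path above has a point $q$ within $D$ of some $a_i^jo$ with $\theta\ell\leqslant j\leqslant(1-\theta)\ell$. This point is not on $[o,x]$. It is not on $\tau[z,o]$ either, because $\tau^{-1}q$ is within $D$ of $a_i^{j-\ell}o$ and $|j-\ell|\geqslant\theta\ell$. Hence $q$ lies on $[x,\tau z]$. Both $d(q,o)$ and $d(q,\tau o)$ are at most $\eta t/4+D$, so that
$$d(x,\tau z)=d(x,q)+d(q,\tau z)\geqslant d(x,o)+d(o,z)-\frac{\eta t}2-2D.$$
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
Fix a ray $w$ and set $c=f(w)$. Let $\Lambda$ be the constant of the first section and let $v\in SM$. We set
$$\e=\frac{f(v)-c}{4\Lambda^2}.$$
Since $|f|\leqslant\Lambda$, we have $|\e|\leqslant1/(2\Lambda)$. Given $\eta\in(0,1)$ and $t$ large, let $\tau$ be given by Lemma \ref{ext} for the points
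$$x=\gamma_v(0),\quad y=\gamma_v(t),\quad y'=\gamma_w(0),\quad z=\gamma_w(t).$$
As $d(y',z)=t$, we have $d(x,\tau z)\geqslant d(x,y)+(1-\eta)t$.

Set $T=(1+\eta)t$. We go from $x$ to $\tau y'$ in time $T$ by following $\gamma_v$ during the time $t$, and then a segment with speed at most $1$ during the time $\eta t$. The function $f$ is constant along $\dot\gamma_v$, so Lemma \ref{lag} and (\ref{crude}) give
$$A^T_\e(x,\tau y')\leqslant t\left(\tfrac12-\e f(v)+\e^2\Lambda^2\right)+\eta t.$$
Following $\tau\gamma_w$ during the time $t$ and then staying at rest, we get in the same way
$$A^T_{-\e}(\tau y',\tau z)\leqslant t\left(\tfrac12+\e c+\e^2\Lambda^2\right)+\eta t.$$
We add these inequalities and apply Proposition \ref{stokes}:
$$\frac{\big(d(x,y)/t+1-\eta\big)^2}{4(1+\eta)}\leqslant1-\e(f(v)-c)+2\e^2\Lambda^2+2\eta.$$
Taking the upper limit as $t\to+\infty$, and then letting $\eta\to0$, we find
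$$\left(\frac{1+\rho(v)}2\right)^2\leqslant1-\frac{(f(v)-c)^2}{8\Lambda^2}.$$
The inequality of the theorem follows from $\sqrt{1-s}\leqslant1-s/2$. If $v$ is a ray, then $\rho(v)=1$ and therefore $f(v)=c$.
\end{proof}

\begin{co}\label{poly}
Let $K$ be a non-trivial Killing tensor of rank $k$ and let $c$ be its value on $\RR$. Then $P=K-c|v|^k$ is a Killing tensor of rank $k$ which vanishes on $\RR$. Moreover, for almost every $x\in M$, its restriction $P_x$ to $T_xM$ is not the zero polynomial.
\end{co}

\begin{proof}
If $k$ is even, $|v|^k$ is a polynomial. If $k$ is odd, we claim that $c=0$. Indeed, $\MM$ is non-compact and has a compact quotient, so it contains a geodesic which is minimizing on all of $\R$. Its velocity $v$ is such that both $v$ and $-v$ are rays, whence $c=K(-v)=-K(v)=-c$.

Assume now that $E=\{x\in M:P_x=0\}$ has positive measure, and let $y\in M$. The map $\exp_y$ is smooth and onto, so $\exp_y^{-1}(E)$ has positive measure in $T_yM$. Since $P$ is constant along geodesics, the polynomial $P_y$ vanishes on this set, and $P_y=0$. Hence $P=0$ and $K$ is trivial, a contradiction.
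\end{proof}

\begin{rem}\rm
Theorem \ref{rays} does not force $f$ to be constant. If $\Sigma$ is a closed hyperbolic surface, the Riemannian product $\Sigma\times S^{2}$ has a hyperbolic fundamental group and many Killing tensors. Its rays are the unit vectors tangent to $\Sigma$.
\end{rem}

\section{Killing tensors and the speed of escape}

We prove both parts of Theorem \ref{gap} at once. Let $g_0$ be a second metric on $M$, possibly equal to $g$. We denote by $S_0M$ its unit tangent bundle, by $m_0$ its Liouville probability measure and by $\gamma^0_v$ its geodesics, lifted to $\MM$. Norms, distances and rays without an index still refer to $g$. Following Croke and Fathi (\cite{CF}), we define the intersection
$$I(g_0,g)=\lim_{T\to+\infty}\frac1T\int_{S_0M}d\big(\gamma^0_v(0),\gamma^0_v(T)\big)\,\dd m_0(v).$$
The limit exists by subadditivity, and it is clear that $I(g_0,g)\leqslant\int|v|\,\dd m_0$. We will show that a Killing tensor creates a gap in this inequality.

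For $L>0$, let $\RR^L$ be the set of $w\in SM$ such that $\gamma_w$ is minimizing on $[0,L]$. These sets are compact and they decrease to $\RR$ as $L\to+\infty$. For $v\in T_xM$ we set
$$\sigma_L(v)=\max\Big(0,\max_{w\in\RR^L\cap S_xM}g(v,w)\Big),$$
and we define $\sigma(v)$ in the same way with $\RR$ in place of $\RR^L$. These functions are upper semi-continuous, and $\sigma_L$ decreases to $\sigma$ by compactness.

\begin{lm}\label{inter}
We have $I(g_0,g)\leqslant\int_{S_0M}\sigma\,\dd m_0$.
\end{lm}

\begin{proof}
Let $\gamma=\gamma_v^0$, and consider the Lipschitz function $\varphi(t)=d(\gamma(t),\gamma(T))$ on $[0,T]$. Assume that $\varphi$ is differentiable at $t$ and that $\varphi(t)>L$. Let $w$ be the initial vector of a minimizing segment from $\gamma(t)$ to $\gamma(T)$. Then $w$ projects into $\RR^L$, and the first variation formula gives
$$-\varphi'(t)=g(\dot\gamma(t),w)\leqslant\sigma_L(\dot\gamma(t)).$$
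We integrate up to the first time when $\varphi\leqslant L$. Since $\sigma_L\geqslant0$, we obtain
$$d(\gamma(0),\gamma(T))\leqslant L+\int_0^T\sigma_L(\dot\gamma(t))\,\dd t.$$
The measure $m_0$ is invariant by the geodesic flow of $g_0$. Averaging over $v$ and letting $T\to+\infty$ therefore gives $I(g_0,g)\leqslant\int\sigma_L\,\dd m_0$. It remains to let $L\to+\infty$.
\end{proof}

We now recall a special case of a theorem of Wongkew (\cite{Wo}).

\begin{Th}[Wongkew]\label{wong}
There is a constant $C_n$ such that, if $Z\subset\R^n$ is the zero set of a non-zero polynomial of degree $k$ and if $0<r\leqslant1/k$, then the set of points of the unit ball which are within $r$ of $Z$ has volume at most $C_nkr$.
\end{Th}

If the polynomial is homogeneous, $Z$ is a cone. A unit vector within $r$ of $Z$ then spans a whole radius of points within $r$ of $Z$. Hence there is $\alpha_n\in(0,1)$ such that at least half of the unit sphere, in measure, is at distance at least $\alpha_n/k$ from $Z$. We set $\kappa_n=\alpha_n^2/8$.

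\begin{pr}\label{gapgen}
Assume that $g_0\leqslant g\leqslant4g_0$ and that $g$ has a non-trivial Killing tensor of rank $k$. Then
$$I(g_0,g)\leqslant\int_{S_0M}|v|\,\dd m_0-\frac{\kappa_n}{k^2}.$$
\end{pr}

\begin{proof}
Let $P$ be given by Corollary \ref{poly}. Take a point $x$ with $P_x\neq0$, and let $Z\subset T_xM$ be the zero set of $P_x$. It contains the line $\R w$ for every ray $w$ above $x$.

Consider a $g_0$-unit vector $v\in T_xM$ whose $g_0$-distance to $Z$ is at least $\alpha_n/k$. Its $g$-distance to each of these lines is also at least $\alpha_n/k$. As $|v|\leqslant2$, we get
$$\sigma(v)\leqslant\sqrt{|v|^2-\alpha_n^2/k^2}\leqslant|v|-\frac{\alpha_n^2}{4k^2}.$$
For almost every $x$, this applies to at least half of the $g_0$-unit sphere. For the other vectors we use $\sigma(v)\leqslant|v|$. The result now follows from Lemma \ref{inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
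For the first part, take $g_0=g$. By the subadditive ergodic theorem, $I(g,g)=\int\rho\,\dd m$, and Proposition \ref{gapgen} gives the result.

For the second part we may assume that $\e\leqslant1$, since $\kappa_n<1$. The metric $g_0$ has no conjugate points, so all its geodesics are minimizing in $\MM$. As $g\geqslant g_0$, this gives $I(g_0,g)\geqslant1$. Proposition \ref{gapgen} then reads $1\leqslant1+\e-\kappa_n/k^2$.
\end{proof}

\section{More on the case of positive simplicial volume}

We denote by $\ent(g)$ the volume entropy, that is the exponential growth rate of the volume of balls in $\MM$. We will use Gromov's inequality (\cite{Gr}): there is a constant $C'_n$ such that, for any metric $g'$ on $M$,
\begin{equation}\label{gromov}
\|M\|\leqslant C'_n\,\ent(g')^n\vol(M,g').
\end{equation}
It implies that the rays cannot be confined to proper linear subspaces, in the following sense.

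\begin{pr}\label{span}
Assume that $\|M\|>0$. Let $Q$ be a smooth field of non-negative quadratic forms on $TM$ which vanishes on $\RR$. Then $Q_x=0$ for all $x$ in a set of positive measure.
\end{pr}

\begin{proof}
Write $Q(u)=g(Bu,u)$ with $B$ symmetric. For $s>0$, consider the metric
$$g_s(u,u)=g\big((\mathrm{Id}+sB)^{-1}u,u\big),$$
and let $d_s$ be its distance on $\MM$. The squared $g_s$-norm of the covector $g(w,\cdot)$ is $|w|^2+sQ(w)$.

Let $\eta_L$ be the maximum of $Q$ on $\RR^L$. By compactness, $\eta_L\to0$ as $L\to+\infty$. Fix $y\in\MM$. At almost every point outside the ball of center $y$ and radius $L$, the opposite of the gradient of $d(\cdot,y)$ projects into $\RR^L$. The function $\max(d(\cdot,y),L)$ is therefore $\sqrt{1+s\eta_L}$-Lipschitz for $d_s$, and
$$\forall x\in\MM,\quad d(x,y)\leqslant L+\sqrt{1+s\eta_L}\;d_s(x,y).$$
The volume form of $g_s$ is not larger than that of $g$, so $\ent(g_s)\leqslant\sqrt{1+s\eta_L}\,\ent(g)$. Letting $L\to+\infty$, we obtain
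$$\forall s>0,\quad\ent(g_s)\leqslant\ent(g).$$
On the other hand, by dominated convergence,
$$\vol(M,g_s)=\int_M\det(\mathrm{Id}+sB)^{-1/2}\,\dd\vol\xrightarrow[s\to+\infty]{}\vol\{x\in M:Q_x=0\}.$$
By (\ref{gromov}), this limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $P=K-c|v|^k$. Replacing $K$ by $-K$ if needed, assume for a contradiction that $P$ is convex on every fiber. We construct a field $Q$ as in Proposition \ref{span} such that $Q_x\neq0$ whenever $P_x\neq0$. This will contradict Corollary \ref{poly}.

If $k=1$, take $Q=P^2$. If $k\geqslant2$, take
$$Q_x(u)=\int_{S_xM}D^2P_x(q)(u,u)\,\dd q.$$
This is a smooth field of non-negative quadratic forms. If $Q_x=0$, then $D^2P_x$ vanishes on the unit sphere, and $P_x=0$ by homogeneity.

It remains to check that $Q$ vanishes on $\RR$. Let $w$ be a ray above $x$ and let $q\in T_xM$. The polynomial $P_x$ vanishes on $\R w$, so by convexity
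$$\forall s\in\R,\quad P_x(q+sw)\leqslant\tfrac12P_x(2q)+\tfrac12P_x(2sw)=\tfrac12P_x(2q).$$
A convex function on $\R$ which is bounded above is constant. Hence $D^2P_x(q)(w,w)=0$ for all $q$, and $Q(w)=0$.

Finally, a quadratic form is convex exactly when it is non-negative. For $k=2$, we conclude that $K-c|v|^2$ takes both signs.
\end{proof}

\end{document}
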